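\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The components of an affine Springer fiber through a given point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Fix a connected reductive group $G$ over $\mathbf C$ and a maximal torus
$A\subset G$. Write $F$ for the fraction field of
$\mathcal O=\mathbf C[[\epsilon]]$ and $X$ for $G(F)/G(\mathcal O)$. A regular
semisimple element $u\in\mathfrak g(F)$ has an affine Springer fiber
\begin{equation*}
X^u=\{gG(\mathcal O):\Ad(g^{-1})u\in\mathfrak g(\mathcal O)\},
\end{equation*}
which is a locally finite union of projective varieties \cite{KL}. A point of
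$X^u$ is called \emph{regular} when the reduction of $\Ad(g^{-1})u$ modulo
$\epsilon$ is a regular element of $\mathfrak g$. The regular points form one
orbit under the centralizer of $u$ \cite{Bez}, and they are dense
\cite[\S4.16]{Ngo}.

Suppose first that $u\in\mathfrak a(\mathcal O)$. For each Borel subgroup
$B\supset A$ the Iwasawa decomposition attaches to $x\in X^u$ a cocharacter
$r_B(x)$ of $A$. If $B$, $B'$ are adjacent and $\alpha$ is the root positive for
$B$ and negative for $B'$, then $r_B(x)-r_{B'}(x)=n(x,B,B')\alpha^\vee$. Goresky,
Kottwitz and MacPherson \cite{GKM} proved that
\begin{equation}\label{intro.ineq}
n(x,B,B')\le\val\alpha(u),
\end{equation}
with equality for all adjacent pairs exactly when $x$ is regular. Our aim is to
find out what the amount of slack in \eqref{intro.ineq} says about a point that
is not regular.

The differences between the two sides of \eqref{intro.ineq} are the edge lengths
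of a polytope $D(x)$, the convex hull of the points
\begin{equation*}
c_B(x)=r_B(x)-\tfrac12\sum_{\alpha>_B0}\val\alpha(u)\cdot\alpha^\vee .
\end{equation*}
For regular $x$ this polytope is a single point $\lambda$, and $\lambda$ labels
the irreducible component $C_\lambda$ containing $x$. Our main result, in the
split case, is that for $G$ of classical type and every $x\in X^u$
\begin{equation}\label{intro.main}
x\in C_\lambda\iff\lambda\text{ is a lattice point of }D(x).
\end{equation}
Here a lattice point is a point congruent to the vertices modulo the coroot
lattice. Thus the integers $n(x,B,B')$ determine how many components pass through
$x$, and the cocharacters $r_B(x)$ determine which ones. For $GL(n)$ we prove the
same statement for all $u$, split or not (see Theorem~\ref{mainthm}).

Starting from \cite{GKM}, Chen \cite{Chen} considered the set of $x\in X^u$
satisfying the right side of \eqref{intro.main}, which he called the fundamental
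domain. He noted that it contains an irreducible component of $X^u$ and
conjectured that it is one. Our theorem proves this conjecture in the cases just
mentioned. The closest earlier result that we know is due to Boixeda Alvarez
\cite{BA}, who found the torus fixed points on each component, in the affine flag
variety, for $G$ of type $A$ and $u=\epsilon s$ with $s$ regular semisimple.
Lattice points of zonotopes also count the components of certain Hitchin fibers in
the work of Mauri, Migliorini and Pagaria \cite{MMP}.

We have not proved \eqref{intro.main} for exceptional groups. For these we show
that the labels of the components through $x$ come within a bounded distance of
every point of $D(x)$, the bound depending only on $G$. We do not treat non-split
$u$ outside $GL(n)$, nor Chen's further conjecture that the fundamental domain is
a normalization.

Following Laumon \cite{Lau} and Ng\^o \cite{Ngo}, we let $u$ vary by passing to
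Higgs fields on a curve. A fixed point argument in the style of Knaster,
Kuratowski and Mazurkiewicz, based on a connectivity theorem of Hamm \cite{Ham},
lets us break $x$ into simple pieces without losing a given point of $D(x)$. This
is enough in type $A$. In types $B$, $C$, $D$ the pieces can miss a lattice point,
and we recover it by an exchange argument as the pieces collide.

\section{Statements}
\subsection{Notation}
Gothic letters denote Lie algebras, $R$ is the root system of $A$ in $G$, and $W$
is the Weyl group. All Levi and parabolic subgroups are understood to contain $A$,
unless they occur as points of a flag variety. For a Levi subgroup $M$ let
$\mathcal P(M)$ be the set of parabolic subgroups with Levi component $M$, let
$\Lambda_M$ be the quotient of $X_*(A)$ by the coroot lattice of $M$, and let
$\nu_M$ be the canonical map from $X_M=M(F)/M(\mathcal O)$ to $\Lambda_M$. Given
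$P=MN\in\mathcal P(M)$ and $x=nmG(\mathcal O)$ with $n\in N(F)$, $m\in M(F)$, put
$x_P=mM(\mathcal O)$ and $r_P(x)=\nu_M(x_P)$.

We fix $M$ and assume throughout that
\begin{equation}\label{standing}
M=A\qquad\text{or}\qquad G=GL(n).
\end{equation}
Then $\Lambda_M$ is a lattice in $V=\Lambda_M\otimes\mathbf R$. Let
$\bar\alpha^\vee$ denote the image of a coroot in $\Lambda_M$, and let $\Lambda^0$
be the subgroup generated by these images. We write $\xi\le_P\xi'$ if $\xi'-\xi$
is a non-negative real combination of the $\bar\alpha^\vee$ with $\alpha$ a root
in $P$.

We also fix $u\in\mathfrak m(F)$, regular semisimple in $\mathfrak g(F)$, with
$X^u$ non-empty. Its centralizer $T$ is a maximal torus of $M$ over $F$.

\subsection{Review of regular points}\label{review}
For $P=MN\in\mathcal P(M)$ put
\begin{equation*}
\rho_P(u)=\tfrac12\sum_\alpha\val\alpha(u)\cdot\bar\alpha^\vee\in V,
\end{equation*}
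where $\alpha$ runs over the roots of $T$ in $N$ over $\overline F$, and
$\val\epsilon=1$. Let $P$, $P'$ be adjacent. Under \eqref{standing} the coroots
positive for $P$ and negative for $P'$ have a common image $\beta_{P,P'}$ in
$\Lambda_M$. The non-negative integers $n(x,P,P')$ of \cite{Art} and $n(u,P,P')$
of \cite{GKM} are given by
\begin{equation*}
r_P(x)-r_{P'}(x)=n(x,P,P')\beta_{P,P'},\qquad
\rho_P(u)-\rho_{P'}(u)=n(u,P,P')\beta_{P,P'}.
\end{equation*}
By \cite[Theorem 1]{GKM}, every $x\in X^u$ satisfies $n(x,P,P')\le n(u,P,P')$.
Moreover $x$ is regular if and only if equality always holds and each $x_P$ is
regular in $X^u_M$.

\subsection{Definition of $D(x)$}\label{polytope}
For $x\in X^u$ put $c_P(x)=r_P(x)-\rho_P(u)$. For adjacent $P$, $P'$ we then have
\begin{equation}\label{defect}
c_{P'}(x)-c_P(x)=d(x,P,P')\beta_{P,P'},
\end{equation}
where $d(x,P,P')=n(u,P,P')-n(x,P,P')\ge0$. Let $D(x)$ be the convex hull of the
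$c_P(x)$. The coset $c_P(x)+\Lambda^0$ does not depend on $P$. We write
$D(x)_{\mathbf Z}$ for its intersection with $D(x)$, and call the elements of this
set the \emph{lattice points} of $D(x)$.

A linear form $\theta$ on $V$ defines a parabolic subgroup $Q_\theta\supset M$,
whose roots are the $\alpha$ with $\theta(\bar\alpha^\vee)\ge0$. Summing
\eqref{defect} along a minimal gallery gives $c_P(x)\le_Pc_{P'}(x)$ for all $P$,
$P'$. Hence the face of $D(x)$ on which $\theta$ is minimal is the convex hull of
the $c_P(x)$ with $P\subset Q_\theta$, and
\begin{equation}\label{halfspaces}
D(x)=\{\xi\in V:c_P(x)\le_P\xi\text{ for all }P\in\mathcal P(M)\}.
\end{equation}

\subsection{Labels of components}\label{labels}
If $x$ is regular, then $D(x)$ is a single point, which we call the \emph{label}
of $x$. Let $C_\lambda$ be the closure of the set of regular points with label
$\lambda$, and for any $x\in X^u$ put
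\begin{equation*}
S(x)=\{\lambda:x\in C_\lambda\}.
\end{equation*}
Suppose that $T$ is elliptic in $M$, which can always be arranged by conjugating
$u$ and shrinking $M$. Then \eqref{standing} implies that the kernel of
$T(F)\to\Lambda_M$ is connected. By the results of \cite{Bez,Ngo} recalled in the
introduction, the non-empty $C_\lambda$ are then exactly the irreducible
components of $X^u$.

Let $\varpi$ be a dominant character of $P$, with highest weight vector
$v_\varpi$. For $x=gG(\mathcal O)$ we have
\begin{equation}\label{plucker}
\langle\varpi,r_P(x)\rangle=-\val(g^{-1}v_\varpi).
\end{equation}
So $r_P$ can only decrease, for $\le_P$, under specialization, and
\eqref{halfspaces} gives
\begin{equation}\label{easy}
S(x)\subset D(x)_{\mathbf Z}.
\end{equation}
Replacing $(u,x)$ by $(\Ad(m)u,mx)$, with $m\in M(F)$, translates $D(x)$ and
$S(x)$ by the same vector.

\subsection{The main result}
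We call $G$ \emph{classical} if every irreducible component of $R$ has type $A$,
$B$, $C$ or $D$.

\begin{theorem}\label{mainthm}
Let $M$ and $u$ be as above, and let $x\in X^u$.
\begin{itemize}
\item[(a)] If $M=A$ and $G$ is classical, or if $G=GL(n)$, then
$$S(x)=D(x)_{\mathbf Z}.$$
\item[(b)] If $M=A$ and $G$ is arbitrary, then $S(x)$ contains every lattice point
on an edge of $D(x)$. Moreover, for a fixed norm on $V$, every point of $D(x)$
lies within distance $\kappa$ of $S(x)$, where $\kappa$ is independent of $u$ and
$x$.
\end{itemize}
\end{theorem}

In view of \eqref{halfspaces}, part (a) has the following consequence.

\begin{corollary}
In the situation of \textup{(a)} suppose that $T$ is elliptic in $M$, and let
$x'\in X^u$ be regular. Then the fundamental domain
\begin{equation*}
\{x\in X^u:\nu_G(x)=\nu_G(x')\text{ and }r_P(x)\le_Pr_P(x')\text{ for all }
P\in\mathcal P(M)\}
\end{equation*}
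is the irreducible component of $X^u$ that contains $x'$.
\end{corollary}

\section{Proofs}
\subsection{The case of semisimple rank one}\label{rankone}
In this subsection and the next $M=A$. Let $B=AN$ be a Borel subgroup. Represent
$x\in X^u$ by $b\in B(F)$ and write $\Ad(b^{-1})u=u+y$, where
$y\in\mathfrak n(\mathcal O)$ has coordinates $y_\gamma$ in a basis of root
vectors. For a simple root $\alpha$ put $d_\alpha(x,B)=d(x,B,s_\alpha B)$. The
$SL(2)$ computation in \cite[\S3.1]{GKM} says that
\begin{equation}\label{sl2}
d_\alpha(x,B)=\min\{\val y_\alpha,\val\alpha(u)\}.
\end{equation}

The map $n\mapsto\Ad(n^{-1})u$ is an isomorphism of $F$-varieties from $N$ to
$u+\mathfrak n$. Therefore any line through $y$ in $\mathfrak n(\mathcal O)$ gives
a curve through $x$ in $X^u$, on which $r_B$ is constant. Every coset
$h+\mathfrak n$ with $h\in\mathfrak a$ contains regular elements. Moving $y$ in a
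general direction thus shows that $c_B(x)\in S(x)$.

Next, for $0\le j<d_\alpha(x,B)$ replace $y_\alpha$ by $y_\alpha+t\epsilon^j$. This
lowers $d_\alpha(x,B)$ to $j$ and leaves the other $d_\beta(x,B)$ unchanged.
Applying the previous paragraph to the new points and to $s_\alpha B$, we get
$c_B(x)+j\alpha^\vee\in S(x)$. This proves the first assertion of (b), and it
proves (a) in semisimple rank $1$.

We record two standard reductions. If $L$ is the centralizer of
$u(0)\in\mathfrak a$, then $X^u=X_L^u$, and the regular points, $D(x)$,
$D(x)_{\mathbf Z}$ and $S(x)$ are the same for $G$ and for $L$. Also, after a
translation by $A(F)$, the connected component of $X$ containing $x$ is the product
of the affine Grassmannians of the simply connected simple factors of $G$. The sets
$D(x)_{\mathbf Z}$ and $S(x)$ are then products as well.

\subsection{Fundamental polytopes}\label{fundamental}
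By a \emph{fundamental polytope} for $R$ we mean a translate of the convex hull of
$W\omega$, where $\omega$ is a fundamental coweight. We prove:

\emph{Suppose that $u(0)$ is central, that $x$ is not regular, and that
$\sum_\alpha d_\alpha(x,B)\le1$ for every $B$. Then $D(x)$ is a fundamental
polytope.}

Because $u(0)$ is central, \eqref{sl2} shows for any single $B$ that $x$ is regular
if and only if all $d_\alpha(x,B)$ vanish. So each $B$ has exactly one simple root
$\alpha$ with $d_\alpha(x,B)=1$. Let $i(B)$ be the corresponding node of the Dynkin
diagram.

We check that $i(s_\beta B)=i(B)$ for each simple root $\beta$. This is clear if
$\beta=\alpha$. Otherwise let $P\supset B$ be the parabolic subgroup whose Levi
component has simple roots $\alpha$, $\beta$. The point $x_P$ is not regular, since
$d_\alpha(x,B)=1$. Hence one of $d_{s_\beta\alpha}(x,s_\beta B)$ and
$d_{-\beta}(x,s_\beta B)$ is non-zero. The second equals $d_\beta(x,B)=0$, so the
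first is non-zero, as required.

Let $\omega_B$ be the $B$-dominant fundamental coweight attached to the node $i(B)$.
By \eqref{defect} the point $c_B(x)+\omega_B$ is independent of $B$. This proves the
assertion, since $-W\omega_B$ is again the orbit of a fundamental coweight.

\subsection{A global model}\label{model}
We return to the hypothesis \eqref{standing} and assume that $G$ is not a torus. Fix
a regular element $s\in\mathfrak a$ and an integer $\ell\ge\rk R$. Let $\mathcal Y$
be the affine space of polynomials $Y\in\mathfrak g[\epsilon]$ with leading term
$s\epsilon^\ell$. For each Levi subgroup $L$ choose homogeneous basic invariants
$\chi_L=(\chi_{L,i})$ on $\mathfrak l$, of degrees $m_i$. Let $\mathcal A_L$ be the
affine space of tuples of polynomials whose $i$th entry is
$\chi_{L,i}(s)\epsilon^{\ell m_i}$ plus terms of lower degree. Its dimension is
$\ell$ times that of a Borel subgroup of $L$. Put
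\begin{equation*}
\mathcal M=\mathcal Y\times_{\mathcal A_G}\mathcal A_M,
\end{equation*}
and let $\mathcal M(a)$ be the fiber over $a\in\mathcal A_M$. We say that
$z=(Y,a)\in\mathcal M$ is \emph{regular at} $p\in\mathbf C$ if $Y(p)$ is regular.

Let $\Delta$ be the finite set of $p\in\mathbf C$ at which $Y(p)$ is not regular
semisimple. It depends only on $a$. The elements of $G$ that conjugate $Y$ to an
element of $\mathfrak m$ with invariants $a$ form an $M$-torsor over
$\mathbf P^1-\Delta$; near $\infty$ one uses $\epsilon^{-\ell}Y$ in place of $Y$. By
\eqref{standing} this torsor is trivial. So there is a morphism
$g:\mathbf P^1-\Delta\to G$ with $g(\infty)=1$ such that $u=\Ad(g)Y$ takes values in
$\mathfrak m$ and $\chi_M(u)=a$. When $M=A$ we simply identify $a$ with $u$.

For each $p\in\mathbf C$ the element $g$ defines a point $x_p$ in the affine Springer
fiber $X^u_p$ of $u$ over $\mathbf C((\epsilon-p))$. It is regular exactly when $z$
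is regular at $p$, and it is the base point when $p\notin\Delta$. Put
\begin{equation*}
r_P(z)=\sum_pr_P(x_p),\qquad c_P(z)=\sum_pc_P(x_p),\qquad D(z)=\sum_pD(x_p),
\end{equation*}
and define $D(z)_{\mathbf Z}$ as before. Counting the zeros of $\alpha(u)$, or of
resultants in the case of $GL(n)$, we find that $c_P(z)=r_P(z)-\rho_P$. Here
$\rho_P=\frac\ell2\sum\bar\alpha^\vee$, summed over the roots in $P$, is independent
of $z$. The description of faces in \ref{polytope} and formula \eqref{halfspaces}
hold for $D(z)$.

For a parabolic subgroup $Q\supset M$, with Levi component $L\supset M$, let
$\sigma_Q=g^{-1}Q:\mathbf P^1\to G/Q$. This is the unique map with
$\sigma_Q(\infty)=Q$ such that $Y(p)$ lies in the parabolic subalgebra $\sigma_Q(p)$
for all $p$. By \eqref{plucker} its degree is the image $r_Q(z)\in\Lambda_L$ of
$r_P(z)$, for any $P\subset Q$. In particular $r_P(z)\in\Lambda^0$, and $r_P(z)$ does
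not depend on $g$.

The Grothendieck--Springer map is finite over the regular elements, and there the
parabolic subalgebra is determined algebraically by $Y(p)$ and $a(p)$. So
$\sigma_Q(p)$ is a morphism in $(z,p)$ on the open set where $p=\infty$ or $z$ is
regular at $p$. It follows that the degree can only drop under specialization, and
that $\sigma_Q$ varies continuously where the degree is constant. Therefore
\begin{equation}\label{semicont}
D(z')\subset D(z)\quad\text{for all $z'$ near $z$},
\end{equation}
and for each $\xi\in V$ the set $\mathcal F_\xi=\{z:\xi\in D(z)\}$ is Zariski closed.

Let $\mathcal C^\circ_\mu$ be the open set of $z$ that are everywhere regular and have
$D(z)=\{\mu\}$. Let $\mathcal C_\mu$ be its closure, and put
$S(z)=\{\mu:z\in\mathcal C_\mu\}$.

\subsection{Comparison with affine Springer fibers}\label{compare}
Fix $z=(Y,a)$, $g$ and $u$ as above. We first relate deformations of $z$ in
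$\mathcal M(a)$ to deformations of the points $x_p$.

(i) Let $(x_p(t))$ be a family in $\prod_{p\in\Delta}X^u_p$, parametrized by a smooth
curve and equal to $(x_p)$ at $t=0$. Gluing \cite{BL} produces a family of
$G$-bundles on $\mathbf P^1$, trivialized away from $\Delta$. The bundle at $t=0$ is
trivial, and hence so are the nearby ones. We obtain a family
$g_t:\mathbf P^1-\Delta\to G$ with $g_0=g$ and $g_t(\infty)=1$ that induces the points
$x_p(t)$. Then $z_t=(\Ad(g_t^{-1})u,a)$ is a family in $\mathcal M(a)$ through $z$. In
particular the everywhere regular points are dense in $\mathcal M(a)$.

(ii) Conversely, let $z_t=(Y_t,a)$ be a $\mathbf C[[t]]$-point of $\mathcal M(a)$ with
$z_0=z$. Vector bundles on an open subset of the affine line over $\mathbf C[[t]]$ are
trivial: they extend to the whole line, which is regular of dimension $2$, and
\cite{Ses} applies. So we can choose $g_t$ for $z_t$, with $g_0=g$. If $M=A$, then
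$\Ad(g_t)Y_t=u$, and $g_t$ defines arcs $x_p(t)$ in $X^u_p$ through $x_p$.

If $G=GL(n)$, then at each $p\in\Delta$ the blocks of $\Ad(g_t)Y_t$ define invertible
modules over finite products of rings $\mathbf C[[t]]((\pi))$. These rings are
principal ideal domains, so the modules are free. Hence some
$m_t\in M(\mathbf C[[t]]((\epsilon-p)))$ with $m_0=1$ conjugates $\Ad(g_t)Y_t$ to $u$.
It has trivial image in $\Lambda_M$, and we take $x_p(t)=m_tg_t$. In both cases the
arcs $x_p(t)$ compute the regularity and the degrees $r_P$ of $z_t$.

Now put $\delta=\ell|R|/2=\dim\mathcal Y-\dim\mathcal A_G$. Every component of a fiber
of $\mathcal Y\to\mathcal A_G$ has dimension at least $\delta$. The action
$Y(\epsilon)\mapsto t^\ell Y(\epsilon/t)$ permutes the fibers and contracts
$\mathcal Y$ to $s\epsilon^\ell$. The fiber through $s\epsilon^\ell$ is the image,
under $g\mapsto\Ad(g^{-1})s\epsilon^\ell$, of the open subset of $X^{s\epsilon^\ell}$
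given by the $g\in G(\mathbf C[\epsilon^{-1}])$ with $g(\infty)=1$. It therefore has
dimension at most $\delta$ by \cite{KL}. By semicontinuity all fibers have pure
dimension $\delta$, and so $\mathcal M$ has pure dimension $\dim\mathcal A_M+\delta$.

We can now prove that
\begin{equation}\label{sum}
S(z)=\sum_pS(x_p).
\end{equation}
The right side is contained in the left by (i). Let $\mu\in S(z)$. Since
$\mathcal C_\mu$ is a union of components of $\mathcal M$, each component of
$\mathcal C_\mu\cap\mathcal M(a)$ has dimension at least $\delta$, and is therefore a
component of $\mathcal M(a)$. Its general point is everywhere regular, and hence lies
in $\mathcal C_\mu^\circ$. So there is an arc in $\mathcal M(a)$ through $z$ with
generic point in $\mathcal C^\circ_\mu$, and (ii) shows that $\mu\in\sum S(x_p)$.

\subsection{Globalizing a point of $X^u$}\label{globalize}
\emph{Let $u$ and $x$ be as in Theorem \ref{mainthm}, and let $P\in\mathcal P(M)$. For
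large $\ell$ there is $z=(Y,a)\in\mathcal M$, with $Y\in\mathfrak p[\epsilon]$ and $z$
regular at all $p\ne0$, such that $D(z)_{\mathbf Z}$, $D(z)$, $S(z)$ are obtained from
$D(x)_{\mathbf Z}$, $D(x)$, $S(x)$ by one translation.}

Represent $x$ by $b\in P(F)$. The conjugation map
$P(F)\times\mathfrak t(F)\to\mathfrak p(F)$ is a submersion at $(b,u)$. So any
$Y\in\mathfrak p(\mathcal O)$ congruent to $\Ad(b^{-1})u$ modulo a high power
$\epsilon^k$ has the form $\Ad(b'^{-1})u'$, where $b'\in bP(\mathcal O)$ and
$u'\in\mathfrak t(F)$ is close to $u$. We then have $X^{u'}=X^u$, with the same regular
points and the same $\rho_P$. For $GL(n)$ this holds because
$\mathcal O[u']=\mathcal O[u]$. For $M=A$ it holds because, by \ref{rankone}, both
fibers are bounded modulo $A(F)$ in terms of the root valuations.

Take $\ell>k$. Let $Y$ be a general element of $\mathcal Y\cap\mathfrak p[\epsilon]$
satisfying this congruence, and let $a$ be given by the invariants of its
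$\mathfrak m$-component. If $h\in\mathfrak m$ is regular in $\mathfrak m$, then
$h+\mathfrak n$ contains elements regular in $\mathfrak g$, and for general $h$ all its
elements are regular. So the non-regular locus has codimension at least $2$ in
$\mathfrak p$. Evaluation at any $p\ne0$ maps our space of polynomials onto
$\mathfrak p$, and hence the general $Y$ is regular at every $p\neq0$. The assertion
now follows from \eqref{sum} and the last sentence of \ref{labels}.

\subsection{A lower bound for codimension}\label{lower}
Let $p$ be a point at which $z=(Y,a)$ is not regular. Choose $h\in\mathfrak a$ with
$\chi_M(h)=a(p)$, and let $R_p$ be the set of roots that vanish on $h$. From now on,
sums involving $R_p$ are taken over the non-regular points only.

\emph{Let $Z\subset\mathcal M$ be closed and irreducible, of codimension at most
$\rk R$, and let $z\in Z$ be general. Then}
\begin{equation}\label{lowerbound}
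\sum_p\rk R_p\le\codim Z.
\end{equation}
\emph{If $M=A$ and equality holds, then $D(x_p)$ is a fundamental polytope for $R_p$ at
each non-regular point $p$.}

Let $p_1,\dots,p_k$ be the non-regular points of $z$. Let $H_j\subset\mathcal M(a)$ be
the closed set of points that are not regular at any of $p_1,\dots,p_j$. Moving
$x_{p_j}$ alone in \ref{compare}(i), we see that $H_j$ lies in the closure of
$H_{j-1}-H_j$. So $H_k$ has codimension at least $k$ in $\mathcal M(a)$. Thus the
general fiber of $Z\to\mathcal A_M$ has codimension at least $k$, and in particular
$k\le\ell$.

The values of $a\in\mathcal A_M$ at $k\le\ell$ distinct points can be prescribed
independently. Requiring the root system at $p_j$ to have rank at least $\rk R_{p_j}$
imposes that many conditions, while the points $p_j$ depend on $k$ parameters. So the
image of $Z$ in $\mathcal A_M$ has codimension at least $\sum\rk R_p-k$. Adding the two
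estimates gives \eqref{lowerbound}.

Now let $M=A$. Fix $p=p_j$ and a Borel subgroup $B$ of the Levi subgroup with root
system $R_p$. Let $H^{(e)}$ be the constructible subset of $H_k$ on which
$\sum_\alpha d_\alpha(x_p,B)=e$. By \ref{rankone} and \ref{compare}(i), for $e\ge2$ the
set $H^{(e)}$ lies in the closure of $H^{(e-1)}$, from which it is disjoint. So it has
codimension at least $k+1$ in $\mathcal M(a)$. If equality holds in
\eqref{lowerbound}, the general $z$ therefore has $e\le1$ for all $p$ and $B$, and
\ref{fundamental} applies.

\subsection{An upper bound for codimension}\label{upper}
\emph{Let $\xi\in V$, let $Z$ be an irreducible component of $\mathcal F_\xi$, and let
$z\in Z$ be general. Then}
\begin{equation}\label{upperbound}
\codim Z\le\dim D(z).
\end{equation}

We use the theorem of Hamm \cite{Ham} that the link of a complete intersection germ of
dimension $c$ is $(c-2)$-connected, whether or not the singularity is isolated.

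Put $c=\codim Z$ and suppose that $c>\dim D(z)$. Cut $\mathcal M$ by a general affine
subspace through $z$ of codimension $\dim Z$ in $\mathcal Y\times\mathcal A_M$. The
resulting germ has dimension $c$ and meets $\mathcal F_\xi$ only in $z$. Let $K$ be its
intersection with a small punctured ball around $z$. For $z'\in K$ we have
$D(z')\subset D(z)$ and $\xi\notin D(z')$. For each face $E$ of $D(z)$, including
$D(z)$ itself, put
\begin{equation*}
K_E=\{z'\in K:D(z')\cap E\ne\emptyset\}.
\end{equation*}

We claim that $K_E$ is $(c-2)$-connected. Choose a linear form $\theta$ whose minimum
on $D(z)$ is attained exactly on $E$, and let $Q=Q_\theta$, with Levi component $L$.
Since $r_P(z)\le_Pr_P(z')$, the set $K_E$ is defined in $K$ by the condition
$r_Q(z')=r_Q(z)$. By \ref{model}, the locus in $\mathcal M$ defined by this condition
is homeomorphic to the variety of triples $(\sigma,Y,a)$ such that
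\begin{itemize}
\item $\sigma:\mathbf P^1\to G/Q$ has degree $r_Q(z)$, and $\sigma(\infty)=Q$;
\item $Y\in\mathcal Y$ lies everywhere in the parabolic subalgebra $\sigma$;
\item the projection of $Y$ to the Levi quotient of $\sigma$ has the same image in
$\mathcal A_L$ as $a\in\mathcal A_M$.
\end{itemize}
The tangent bundle $\mathcal T$ of $G/Q$ is globally generated. So the maps $\sigma$
form a smooth variety, of dimension $e=\deg\sigma^*\mathcal T$. The second condition is
the vanishing of a section of $\sigma^*\mathcal T(\ell)$ that already vanishes at
$\infty$, which amounts to $e+\ell\dim G/Q$ equations. The third amounts to
$\dim\mathcal A_L$ equations. Since
$\ell\dim G/Q+\dim\mathcal A_L=\dim\mathcal A_G$, the number of variables exceeds the
number of equations by $\dim\mathcal M$. After the cut it exceeds it by $c$, and the
dimension is at most $c$. Thus $K_E\cup\{z\}$ is homeomorphic near $z$ to a complete
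intersection germ of dimension $c$, and the claim follows.

The sets $K_E$ increase with $E$, and $c-2\ge\dim E-1$ for all $E$. By induction over
the faces we can therefore construct a continuous map $\psi:D(z)\to K$ with
$\psi(E)\subset K_E$ for every $E$.

Give $V$ a Euclidean structure. For each $\eta\in D(z)$ there is a vector $v$ with
$(v,\xi-\xi')>0$ for all $\xi'\in D(\psi(\eta))$, and by \eqref{semicont} the same $v$
works for nearby $\eta$. A partition of unity gives a continuous choice $v(\eta)$. Let
$\mathrm{pr}$ be the nearest point projection onto $D(z)$. By Brouwer's theorem some
$\eta$ satisfies $\eta=\mathrm{pr}(\eta+v(\eta))$. The form $(v(\eta),\cdot)$ then
attains its maximum over $D(z)$ at $\eta$, and hence on all of the smallest face $E$
containing $\eta$. But $D(\psi(\eta))$ contains a point $\xi'\in E$, and $\xi\in D(z)$,
so $(v(\eta),\xi-\xi')\le0$. This contradiction proves \eqref{upperbound}.

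\subsection{Proof of part (b) of the main theorem}\label{structure}
Keep $Z$ and $z$ as in \ref{upper}. For a non-regular point $p$ let $V_p\subset V$ be
the span of the $\bar\alpha^\vee$ with $\alpha\in R_p$. The polytope $D(x_p)$ lies in a
translate of $V_p$, because $d(x_p,P,P')>0$ forces $n(u,P,P')>0$ at $p$. Combining
\eqref{lowerbound} and \eqref{upperbound}, we get
\begin{equation*}
\sum_p\rk R_p\le\codim Z\le\dim D(z)\le\sum_p\dim D(x_p)\le\sum_p\dim V_p
\le\sum_p\rk R_p .
\end{equation*}
So equality holds throughout, and we conclude:

\emph{At a general point of any component of $\mathcal F_\xi$ the spaces $V_p$ are
linearly independent, and $\dim D(x_p)=\dim V_p=\rk R_p$. If $M=A$, then $D(x_p)$ is a
fundamental polytope for $R_p$, and consequently $R_p$ is irreducible.}

To finish the proof of (b), replace $x$ by a point $z$ as in \ref{globalize}, and let
$\xi\in D(z)$. Let $z'$ be a general point, close to $z$, on a component of
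$\mathcal F_\xi$ through $z$. Then $D(z')$ contains $\xi$ and is a sum of at most
$\rk R$ fundamental polytopes for subsystems of $R$. Its diameter is thus bounded in
terms of $R$. Its vertices belong to $S(z')$ by \ref{rankone} and \eqref{sum}. Finally
$S(z')\subset S(z)$, since the finitely many $\mathcal C_\mu$ are closed.

\subsection{The functions $f_\alpha$}\label{functions}
In this subsection and the next, $M=A$ and $G$ is simply connected. For a weight
$\varpi$ let $v_\varpi$ be a non-zero vector of weight $\varpi$ in the irreducible
representation with extremal weight $\varpi$. Choose $B$ for which $\varpi$ is dominant,
and for $z\in\mathcal M$ put
\begin{equation*}
\phi_\varpi(z)=\prod_p(\epsilon-p)^{\langle\varpi,r_B(x_p)\rangle}\cdot g^{-1}v_\varpi .
\end{equation*}
By \eqref{plucker} this is a vector-valued polynomial without zeros. Its leading
coefficient is $v_\varpi$ and its degree is
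$\langle\varpi,\rho_B\rangle+\min_{D(z)}\varpi$. Its value at $q$ spans the line fixed
by the Borel subgroup $\sigma_B(q)$.

Let $z_j\in\mathcal C_\mu^\circ$ converge to $z$. After passing to a subsequence we have
\begin{equation}\label{limit}
\phi_\varpi(z_j)\to h_\varpi\,\phi_\varpi(z),\qquad
\deg h_\varpi=\langle\varpi,\mu\rangle-\min_{D(z)}\varpi,
\end{equation}
where $h_\varpi$ is a monic polynomial that vanishes only at non-regular points of $z$.
Indeed, the maps $\sigma_B$ converge uniformly near $\infty$. So the coordinate of
$\phi_\varpi(z_j)$ along $v_\varpi$ is a monic polynomial with bounded zeros, and the
ratios of the other coordinates to it are bounded on a large circle. This gives a
convergent subsequence, whose limit is a polynomial multiple of $\phi_\varpi(z)$. The
maps $\sigma_B$ also converge uniformly near any point at which $z$ is regular, and
there the limit has no zero, by Hurwitz's theorem.

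Let $\alpha$ be a root and $\varpi$ a weight with $\langle\varpi,\alpha^\vee\rangle=1$,
so that $s_\alpha\varpi=\varpi-\alpha$. Suppose that $\alpha(u(q))=0$ and that $z$ is
regular at $q$. Then $s_\alpha$ fixes $u(q)$, so $\sigma_B(q)$ and
$\sigma_{s_\alpha B}(q)$ are the same Borel subgroup. Hence the values of
$\phi_{\varpi-\alpha}(z)$ and $\phi_\varpi(z)$ at $q$ are proportional. We obtain an
invertible regular function on $\mathcal C_\mu^\circ$ by putting
\begin{equation*}
f_\alpha(z)=\prod_q\frac{\phi_{\varpi-\alpha}(z)(q)}{\phi_\varpi(z)(q)},
\end{equation*}
the product being taken over the $\ell$ zeros $q$ of $\alpha(u)$, with multiplicity.

Now let $\alpha_1,\dots,\alpha_m$ be linearly independent roots such that
\begin{equation}\label{isolated}
\text{the only roots in the span of $\alpha_1,\dots,\alpha_m$ are the $\pm\alpha_i$.}
\end{equation}
They are mutually orthogonal and belong to a system of simple roots. Choose weights
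$\varpi_i$ with $\langle\varpi_i,\alpha_k^\vee\rangle=\delta_{ik}$, and use them to
define $f_i=f_{\alpha_i}$. Let $\Gamma_\mu\subset\mathcal M\times(\mathbf P^1)^m$ be the
closure of the graph of $(f_1,\dots,f_m)$ over $\mathcal C_\mu^\circ$. For
$\tau\in\{\pm1\}^m$ let $w(\tau)\in(\mathbf P^1)^m$ have $i$th coordinate $\infty$ if
$\tau_i=1$, and $0$ if $\tau_i=-1$. We prove that
\begin{equation}\label{criterion}
(z,w(\tau))\in\Gamma_\mu\quad\Longrightarrow\quad
\mu-\sum_i\tau_i\alpha_i^\vee\in S(z).
\end{equation}

The variety $\Gamma_\mu$ has pure dimension $\dim\mathcal M$. By Krull's theorem $z$
lies on an irreducible closed set $Z$ of codimension at most $m$ such that
$Z\times\{w(\tau)\}\subset\Gamma_\mu$. The conclusion is a closed condition on $z$, so
we may take $z$ general in $Z$. Choose $z_j\in\mathcal C_\mu^\circ$ tending to $z$, with
$(f_i(z_j))\to w(\tau)$, such that \eqref{limit} holds for the weights $\varpi_i$ and
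$\varpi_i-\alpha_i$.

If $\alpha_i(u)$ vanished at no non-regular point of $z$, then by \eqref{limit} the
numbers $f_i(z_j)$ would stay away from $0$ and $\infty$. So each $\alpha_i$ belongs to
some $R_p$. By \eqref{lowerbound} the $R_p$ together span a space of dimension at most
$m$. Hence, by \eqref{isolated}, they contain no roots other than the $\pm\alpha_i$. It
follows that $D(z)$ is a box $c+\sum_i[0,d_i]\alpha_i^\vee$. By \ref{rankone} and
\eqref{sum}, $S(z)$ consists of all its lattice points.

Write $\mu=c+\sum k_i\alpha_i^\vee$. Then $\deg h_{\varpi_i}=k_i$ and
$\deg h_{\varpi_i-\alpha_i}=d_i-k_i$. If $k_i=0$, the denominators in $f_i(z_j)$ stay
away from $0$, so $f_i(z_j)$ is bounded. If $k_i=d_i$, then in the same way
$1/f_i(z_j)$ is bounded. Thus $k_i\ge1$ when $\tau_i=1$, and $k_i\le d_i-1$ when
$\tau_i=-1$. So $\mu-\sum\tau_i\alpha_i^\vee$ lies in the box, which proves
\eqref{criterion}.

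\subsection{An exchange property}\label{exchange}
Keep the roots $\alpha_i$, and let $z$ be regular at all $p\ne0$, with $u(0)=0$. Let
$z_j=(Y_j,u_j)$ converge to $z$, and write $x_{j,p}$ for the local points of $z_j$.
Suppose that we are given points $\mu^\tau\in V$ for $\tau\in\{\pm1\}^m$, and for each
$j$ decompositions $\mu^\tau=\sum_p\mu_p^\tau$ with $\mu_p^\tau\in S(x_{j,p})$. Assume
that for all $i$ and $j$
\begin{itemize}
\item[(i)] $\alpha_i(u_j)$ vanishes at no non-regular point of $z_j$;
\item[(ii)] $\langle\alpha_i,\mu_p^\tau\rangle$ depends on $\tau$ only through $\tau_i$;
\item[(iii)] its value for $\tau_i=1$ is at least its value for $\tau_i=-1$, with strict
inequality for some $p$.
\end{itemize}
\emph{Then $\mu^\tau-\sum_i\tau_i\alpha_i^\vee\in S(z)$ for at least one $\tau$.}

Fix $j$ and $\tau$. By \ref{compare}(i) we can approach $z_j$ inside its fiber by
everywhere regular points whose local labels are the $\mu_p^\tau$. Along this family
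$g_t\to g$. The definition of $\phi_\varpi$ then shows that \eqref{limit} holds for the
limit point $z_j$, with
\begin{equation*}
h_\varpi=\prod_p(\epsilon-p)^{\langle\varpi,\mu_p^\tau\rangle-\min_{D(x_{j,p})}\varpi}.
\end{equation*}
By (i), $f_i$ has a finite non-zero limit $f^\tau_{i,j}$ along the family. Since
$\prod_q|q-p|=|\alpha_i(u_j(p))/\alpha_i(s)|$, we have
\begin{equation*}
|f^\tau_{i,j}|=C_{i,j}\prod_p
\left|\frac{\alpha_i(u_j(p))}{\alpha_i(s)}\right|^{-\langle\alpha_i,\mu_p^\tau\rangle}.
\end{equation*}
Here $p$ runs over the non-regular points of $z_j$, and $C_{i,j}>0$ is independent of
$\tau$. By construction $(z_j,(f^\tau_{i,j})_i)\in\Gamma_{\mu^\tau}$.

By (ii), $|f_{i,j}^\tau|$ takes only two values $F^+_{i,j}$ and $F^-_{i,j}$, according to
the sign $\tau_i$. As $j\to\infty$ the non-regular points of $z_j$ tend to $0$. Because
$u(0)=0$, the numbers $\alpha_i(u_j(p))$ tend to $0$ too. So (iii) gives
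$F^+_{i,j}/F^-_{i,j}\to\infty$. Along a subsequence, for each $i$ either
$F^+_{i,j}\to\infty$ or $F^-_{i,j}\to0$. Choosing $\tau_i$ accordingly, we get
$(z,w(\tau))\in\Gamma_{\mu^\tau}$, and \eqref{criterion} finishes the proof.

\subsection{Proof of part (a) when $M=A$ and $D(x)$ is fundamental}\label{base}
For $M=A$ we prove (a) by induction on $\rk R$. By \eqref{easy} we need only show that
$D(x)_{\mathbf Z}\subset S(x)$. By \ref{rankone} we may assume that $G$ is simple and
simply connected, of rank at least $2$, and that $u(0)=0$. We use the standard
coordinates $e_1,\dots,e_n$. The coroot lattice $\Lambda^0$ consists of the integer
vectors with sum $0$ in type $A$, those with even sum in types $B$ and $D$, and all
integer vectors in type $C$.

Let $E$ be a proper face of $D(x)$, defined by a linear form $\theta$, and write
$Q_\theta=Q=LU$. Globalize $x$ to $z=(Y,u)$ as in \ref{globalize}, using a Borel subgroup
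contained in $Q$, and identify $D(x)$ with $D(z)$. Choose $\zeta\in\mathfrak a$ with
centralizer $L$, and for small $t\ne0$ put
\begin{equation*}
z_t=(Y+t\zeta+Y'_t,\;u+t\zeta),
\end{equation*}
where $Y_t'\in\mathfrak u[\epsilon]$ has degree less than $\ell$ and tends to $0$ with
$t$. The $\mathfrak l$-component of $Y$ is regular in $\mathfrak l$ at every $p\ne0$. So
for general $Y'_t$ the point $z_t$ is regular at all $p\ne0$. At $0$ the roots that vanish
on $u+t\zeta$ are those of $L$. Hence $S(z_t)=D(z_t)_{\mathbf Z}$, by induction and
\eqref{sum}. The maps $\sigma_B$ for $B\subset Q$ are the same for $z_t$ as for $z$, so
$E\subset D(z_t)$. Letting $t\to0$, we see that $S(x)$ contains every lattice point on the
boundary of $D(x)$.

Now suppose that $D(x)$ is fundamental, say $D(x)=c+\operatorname{conv}(W\omega)$. If $R$
has type $A$, or if all coordinates of $\omega$ are $\pm\frac12$, then every lattice point
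is a vertex and we are done. In the remaining cases $\omega=e_1+\dots+e_i$ and
\begin{equation}\label{cube}
D(x)-c=\Bigl\{\xi:|\xi_k|\le1\text{ for all }k,\ \sum_k|\xi_k|\le i\Bigr\}.
\end{equation}
The only possible interior lattice point is $c$, and it is a lattice point when
$\omega\in\Lambda^0$. Assume that this is so. We apply \ref{exchange}, with $m=1$, to a
sequence of the points $z_t$.

If $i\ge2$, let $E$ be the face $\xi_1=1$, defined by $\theta=-e_1$. Take
$\alpha_1=e_1+e_2$ and $\mu^\pm=c+e_1\pm e_2$. Both points lie in $E$, and $\alpha_1$ is
not a root of $L$. We conclude that $S(x)$ contains $c$ or $c+2e_1$. The second point is
outside $D(x)$.

If $i=1$, then $R$ has type $C$. Let $E$ be the edge joining $\mu^+=c+e_1$ to
$\mu^-=c+e_2$, defined by $\theta=-e_1-e_2$. Take $\alpha_1=2e_1$, which is not a root of
$L$, so that $\alpha_1^\vee=e_1$. We conclude that $S(x)$ contains $c$ or $c+e_1+e_2$.
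Again the second point is outside $D(x)$. So $c\in S(x)$ in both cases.

\subsection{End of the proof of part (a) when $M=A$}\label{end}
We keep the reductions of \ref{base}, but now $D(x)$ is arbitrary. Globalize $x$ to $z$
and let $\lambda\in D(z)_{\mathbf Z}$. Choose general points $z_j\to z$ on a component of
$\mathcal F_\lambda$ through $z$.

For the moment fix $j$ and a Borel subgroup $B$. Write $x_p$ for $x_{j,p}$, and let $p$
run over the non-regular points of $z_j$. By \ref{structure} the spaces $V_p$ are
independent, and $D_p=D(x_p)-c_B(x_p)\subset V_p$ is a fundamental polytope for the
irreducible system $R_p$. By \ref{base} or by induction,
\begin{equation}\label{pieces}
S(x_p)=c_B(x_p)+(D_p\cap\Lambda^0).
\end{equation}
Write $\lambda-c_B(z_j)=\sum\xi_p$ with $\xi_p\in D_p$. This sum lies in $\Lambda^0$, but
its terms need not.

The system $R_p$ consists of all roots in $V_p$. So there is a set $I_p$ of coordinates
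for which one of the following holds.
\begin{itemize}
\item[(I)] After the signs of some coordinates are changed,
$R_p=\{e_k-e_{k'}:k\ne k'\in I_p\}$. Then $D_p$ is the intersection of $V_p$ with a unit
cube that has integral vertices.
\item[(II)] $V_p=\mathbf R^{I_p}$, and $R_p$ consists of all roots supported on $I_p$.
\end{itemize}
By a \emph{block} we mean a set $\mathcal B$ of points $p$, together with a set $J$ of
coordinates, an element $k\in J$, and non-zero vectors $\gamma_p\in V_p\cap\mathbf R^J$ for
$p\in\mathcal B$, such that
\begin{equation*}
\mathbf R^J\subset\sum_{p\in\mathcal B}V_p,\qquad
\xi_p\pm\gamma_p\in D_p\cap\Lambda^0,\qquad
\sum_{p\in\mathcal B}\gamma_p=e_k,\qquad(\gamma_p)_k\ge0 .
\end{equation*}
We claim that the points $p$ with $\xi_p\notin\Lambda^0$ can be partitioned into blocks.

First consider the $\xi_p$ that are not integer vectors. We use the familiar argument for
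the half-integrality of fractional matchings. Form the bipartite graph that joins $p$ to a
coordinate $k$ when $(\xi_p)_k\notin\mathbf Z$. Take a connected component with $\nu>0$
edges, and let $J$ be its set of coordinates. Each $k\in J$ has degree at least $2$,
because $\sum\xi_p$ is integral. Hence $|J|\le\nu/2$.

Let $p$ be a point of the component, of degree $\nu_p$. The vectors of $V_p$ supported on
the neighbors of $p$ form a space of dimension $\nu_p$ in case (II). In case (I) they form
a space of dimension $\nu_p-1$, and $\nu_p\ge2$. The dimension is therefore at least
$\nu_p/2$, with equality only in case (I) with $\nu_p=2$. These spaces are independent
subspaces of $\mathbf R^J$, and $\sum\nu_p=\nu$. So equality holds everywhere: the
component is a cycle, and all its points $p$ are of kind (I).

For each $p$ on the cycle let $\beta_p\in V_p$ be a coroot supported on the two neighbors
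of $p$. The $\beta_p$ form a basis of $\mathbf R^J$. Fix $k\in J$ and choose the signs of
the $\beta_p$ so that they cancel in every coordinate other than $k$. Their sum is not $0$,
so we may arrange that it is $2e_k$. We have $\xi_p\equiv t_p\beta_p$ modulo $\mathbf Z^n$,
with $t_p\notin\mathbf Z$. The integrality of $\sum\xi_p$ in the coordinates other than $k$
makes all the $t_p$ congruent modulo $\mathbf Z$. Integrality in the coordinate $k$ then
makes them congruent to $\frac12$. By the description of $D_p$ in (I), the vectors
$\gamma_p=\frac12\beta_p$ turn the cycle into a block.

Next suppose that $\xi_p\in\mathbf Z^n$ but $\xi_p\notin\Lambda^0$. Then $R$ has type $B$
or $D$, the point $p$ is of kind (II), and $\xi_p$ has odd sum. If the coweight defining
$D_p$ had all coordinates $\pm\frac12$, every integer point of $D_p$ would be a vertex, and
so would lie in $\Lambda^0$. Hence $D_p$ has the form \eqref{cube} in $\mathbf R^{I_p}$,
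with some center $c$ and some $i\le|I_p|$. The vector $\xi_p-c$ has entries $0$, $\pm1$. By
parity it has fewer than $i$ non-zero entries. Choose $k\in I_p$ at which it vanishes. Then
$\mathcal B=\{p\}$, $J=\{k\}$, $\gamma_p=e_k$ is a block. This proves the claim.

If there are no blocks, as is always the case in type $A$, then $\lambda\in S(z_j)$ by
\eqref{pieces} and \eqref{sum}. If this happens for infinitely many $j$, then
$\lambda\in S(z)$. So we may assume that there are blocks for every $j$.

The sets $J$ of different blocks are disjoint, by the independence of the $V_p$. The sum of
the vectors $e_k$, one for each block, lies in $\Lambda^0$. So the number of blocks is even,
except possibly in type $C$. Group the blocks in pairs, and to each pair attach the root
$e_k+e_{k'}$. If one block is left over, attach to it the root $2e_k$; since $R$ then has
type $C$, this block is a cycle. We obtain roots $\alpha_1,\dots,\alpha_m$ satisfying
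\eqref{isolated}. Each $\alpha_i^\vee$ is the sum of the $\gamma_p$ over the blocks attached
to it. This sum has at least two terms, so $\alpha_i$ belongs to no $R_p$.

For $\tau\in\{\pm1\}^m$ put $\mu_p^\tau=c_B(x_p)+\xi_p+\tau_i\gamma_p$ if $p$ lies in a
block attached to $\alpha_i$. Put $\mu_p^\tau=c_B(x_p)+\xi_p$ at the other non-regular
points, and use the label of $x_p$ at the regular ones. By \eqref{pieces} we have
$\mu_p^\tau\in S(x_p)$, and the sum of these points is
\begin{equation*}
\mu^\tau=\lambda+\sum_i\tau_i\alpha_i^\vee .
\end{equation*}
The number $\langle\alpha_i,\gamma_p\rangle$ vanishes unless $p$ lies in a block attached to
$\alpha_i$. For those $p$ the numbers are non-negative and have sum $2$. After passing to a
subsequence on which the $\alpha_i$ do not depend on $j$, all the hypotheses of
\ref{exchange} are satisfied. Whichever $\tau$ it provides, the conclusion is that
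$\lambda\in S(z)$. This proves (a) for $M=A$.

\subsection{Proof of the main theorem for $GL(n)$ in general}
Let $G=GL(n)$, and let $M$ and $u$ be arbitrary. Globalize $x$ to $z$, let
$\lambda\in D(z)_{\mathbf Z}$, and let $Z$ be a component of $\mathcal F_\lambda$ through
$z$. Since $\mathcal C_\lambda$ is closed, it is enough to show that $\lambda\in S(z')$ for
general $z'=(Y',a')\in Z$. Let $x_p$ be the local points of $z'$.

By \ref{structure}, at each non-regular point $p$ the span of the coroots of $R_p$ maps
injectively to $V$. So $R_p$ contains no root of $M$. In other words, each block of $a'(p)$
has distinct eigenvalues. By Hensel's lemma we may conjugate by an element of
$M(\mathbf C((\epsilon-p)))$, which only translates $D(x_p)$ and $S(x_p)$, and assume that
the element defining the affine Springer fiber at $p$ lies in
$\mathfrak a[[\epsilon-p]]$.

The point $x_p$ now has a polytope $D^A(x_p)$ and a set of labels $S^A(x_p)$ relative to
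$A$. Under $X_*(A)\to\Lambda_M$ the point $c_B(x_p)$ maps to $c_P(x_p)$ whenever
$B\subset P$. Hence $D^A(x_p)$ maps onto $D(x_p)$, and $S^A(x_p)$ maps into $S(x_p)$. By
\ref{end}, $S^A(x_p)$ consists of all lattice points of $D^A(x_p)$. So $S(x_p)$ contains
every point of $D(x_p)$ that is congruent to $c_P(x_p)$ modulo the image $\Lambda_p$ of the
coroot lattice of $R_p$.

Choose a system of simple roots in each $R_p$. By \ref{structure} the images of the
corresponding coroots, for all $p$ together, are linearly independent. They are vectors of
the form $e_i-e_k$ in $\Lambda_M$, so they are the edges of a forest and generate a direct
summand of $\Lambda_M$. Write $\lambda-c_P(z')=\sum\xi_p$ with
$c_P(x_p)+\xi_p\in D(x_p)$. The left side lies in $\Lambda_M$, and therefore each $\xi_p$
lies in $\Lambda_p$. Thus $c_P(x_p)+\xi_p\in S(x_p)$ for all $p$, and \eqref{sum} gives
$\lambda\in S(z')$. Theorem~\ref{mainthm} is proved.

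\end{document}
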